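\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A Liouville theorem without curvature or metric bounds]{A mean value formula and a Liouville theorem on $\C^m\times Y$ without curvature or metric bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be an arbitrary compact K\"ahler manifold. We classify the K\"ahler metrics on $\C^m\times Y$ which have the volume form of the product metric and whose potential satisfies a quadratic lower bound. No curvature condition is imposed on $Y$, and the metric is not assumed to be complete or comparable with the product metric. The main tool is a mean value formula for subharmonic Hermitian matrix valued functions.
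\end{abstract}

\maketitle

\section{Introduction}

Rigidity theorems on noncompact manifolds often come down to showing that a subharmonic function is constant. Boundedness does not suffice for this, but under a curvature condition it forces the function to be close to its supremum on most of a large ball. P. Li \cite{Li} proved this for scalar functions. C. Li, J. Li and X. Zhang \cite{LLZ} extended it to Hermitian matrix valued functions $H$ that are \emph{subharmonic}, meaning that $\xi H\xi^*$ is subharmonic for each constant row vector $\xi$.

\begin{theorem}[\cite{Li,LLZ}]\label{oldmv}
On a complete Riemannian manifold with $\Ric\ge0$, the averages of a bounded subharmonic Hermitian matrix valued function $H$ over the balls $B_r(p)$ converge as $r\to\infty$ to a matrix $H_0$, and $H\le H_0$.
\end{theorem}

We prove a formula of this kind for metrics about which neither completeness nor a sign of the Ricci curvature is known. Let $(Y,\omega_Y)$ be a compact connected K\"ahler manifold of dimension $n\ge0$, and let $m\ge1$. We write $dd^c=\ii\partial\bar\partial$ and
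\[
X=\C^m\times Y,\quad N=m+n,\quad \beta=dd^c|z|^2,\quad \omega_0=\beta+\omega_Y,\quad D_r=\{|z|<r\}\times Y .
\]
Forms on the factors are identified with their pullbacks. We study smooth K\"ahler forms $\omega$ on $X$ that solve the complex Monge-Amp\`ere equation
\begin{equation}\label{MA}
\omega^N=\omega_0^N .
\end{equation}
Integrals of functions over subsets of $X$ are taken with this volume form.

\begin{definition}\label{coer}
A K\"ahler form $\omega$ on $X$ has a coercive potential if $\omega=\chi+dd^cu$, where $\chi$ is a smooth closed real $(1,1)$-form, $u$ is a smooth function, and for some $C>0$
\[
C^{-1}\omega_Y\le\chi\le C\omega_0,\qquad u\ge C^{-1}|z|^2-C .
\]
\end{definition}

The basic case is $\chi=\omega_Y$, where the only requirement is a lower bound for $u$. The definition also covers every $\omega$ with $C^{-1}\omega_0\le\omega\le C\omega_0$: take $u=C^{-1}|z|^2$.

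\begin{theorem}\label{mv}
Let $\omega$ be a solution of \eqref{MA} with a coercive potential, and let $H$ be a $C^2$ Hermitian matrix valued function on $X$ that is subharmonic for $\omega$. Suppose that $0\le H\le C(1+|z|^2)I$ and that the averages $\fint_{D_r}H$, $r\ge1$, are bounded. Then there is a constant Hermitian matrix $H_0$ such that
\[
H\le H_0\quad\text{on }X,\qquad \lim_{r\to\infty}\fint_{D_r}|H-H_0|=0 .
\]
\end{theorem}

Our purpose is a Liouville theorem for \eqref{MA}. Such theorems enter the regularity theory of collapsing Calabi-Yau metrics \cite{HeT}. When $Y$ is a point, Riebesehl and Schulz \cite{RS} showed that a solution comparable with $\beta$ has constant coefficients. Hein \cite{He} treated Ricci-flat $Y$, and Li, Li and Zhang used Theorem \ref{oldmv} to reach the following statement.

\begin{theorem}[\cite{He,LLZ}]\label{oldprod}
Suppose that $\Ric(\omega_Y)\ge0$. If $\omega$ solves \eqref{MA} and $C^{-1}\omega_0\le\omega\le C\omega_0$, then $\omega$ is parallel with respect to $\beta+\omega_Y'$ for some K\"ahler form $\omega_Y'$ on $Y$ with $\Ric(\omega_Y')=\Ric(\omega_Y)$.
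\end{theorem}

(The statement in the preprint of \cite{LLZ} reads ``nonpositive'', but its proof uses $\Ric\ge0$.) Analogues on Calabi-Yau cones \cite{Kl} and on asymptotically conical manifolds \cite{Be} also assume two-sided bounds on the metric. On $\C^m$, these bounds have been replaced by conditions on the potential. After work of Wang \cite{Wa} and of A.-M. Li and Sheng \cite{LS}, Chu and Liu \cite{CL} and Hu and Sheng (see \cite{HS}) answered a question of Sz\'ekelyhidi by treating two-sided quadratic growth. Hu and Sheng then removed the upper bound.

\begin{theorem}[\cite{HS}]\label{oldflat}
A locally bounded plurisubharmonic solution of $(dd^cu)^m=\beta^m$ on $\C^m$ with $u\ge C^{-1}|z|^2-C$ is a quadratic polynomial.
\end{theorem}

Our main result removes the curvature hypothesis from Theorem \ref{oldprod}. It also replaces the two bounds on the metric by a lower bound on the potential.

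\begin{theorem}\label{main}
Let $(Y,\omega_Y)$ be any compact connected K\"ahler manifold, and let $\omega$ be a solution of \eqref{MA} on $\C^m\times Y$ with a coercive potential. Then
\begin{equation}\label{model}
\omega=\ii\sum_{j,k=1}^mA_{j\bar k}\,(dz^j+\theta^j)\wedge\overline{(dz^k+\theta^k)}+\sigma ,
\end{equation}
where $A$ is a constant positive definite Hermitian matrix, the $\theta^j$ are holomorphic $1$-forms on $Y$, and $\sigma$ is a K\"ahler form on $Y$ with $(\det A)\,\sigma^n=\omega_Y^n$. Conversely, every such form is a solution of \eqref{MA} with a coercive potential.
\end{theorem}

Thus $\omega$ is invariant under translations of $\C^m$, and it is a product metric if $b_1(Y)=0$.

\begin{corollary}\label{cor}
If $\omega_Y+dd^cu$ is a K\"ahler form solving \eqref{MA} and $u\ge C^{-1}|z|^2-C$, then $u$ is a quadratic polynomial on $\C^m$, independent of $y\in Y$.
\end{corollary}

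If $\Ric(\omega_Y)\ge0$, then $\Ric(\sigma)=\Ric(\omega_Y)\ge0$, so the $\theta^j$ are $\sigma$-parallel by Bochner's theorem. This recovers Theorem \ref{oldprod}. For $n=0$, Corollary \ref{cor} is the smooth case of Theorem \ref{oldflat}; we do not consider weak solutions. When $Y$ is a torus one can lift to $\C^N$. The corollary then follows from \cite{HS} if $\omega_Y$ is flat, and from the periodic Liouville theorem of Hu and Tu \cite{HuT} if $u$ also has a quadratic upper bound. No such lifting is available for general $Y$.

In Section 2 we show that a coercive potential grows at most quadratically. For $n=0$ and $\chi=0$ this implication is due to Hu and Sheng \cite{HS}. In Section 3 we prove Theorem \ref{mv}. The curvature condition is replaced by a barrier built from an auxiliary Monge-Amp\`ere equation, a device taken from \cite{CC,GPT}. In Section 4 we apply Theorem \ref{mv} to the $\C^m$-block of the metric, whose subharmonicity was already used in \cite{He,LLZ}. To bound this block we compare the potential with its averages, as is done on $\C^m$ in \cite{CL,HS}. We never use the corresponding block of the inverse metric, which is where \cite{He,LLZ} need $\Ric\ge0$. Instead we construct a form of type \eqref{model} from the limit matrix and compare it with $\omega$.

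\section{An upper bound for coercive potentials}

From now on $\omega=\chi+dd^cu$ is a solution of \eqref{MA} as in Definition \ref{coer}. The letters $c,C$ denote positive constants that may depend on $\omega_Y,\chi,u$ and may change from line to line. We write $\Delta f=\tr_\omega dd^cf$ and $|E|=\int_E\omega_0^N$, and $\vol$ is the measure $\beta^m$ on $\C^m$. Let $\mu$ be the probability measure on $Y$ proportional to $\omega_Y^n$. A subscript $Y$ on a differential means that it acts along the fibres $\{z\}\times Y$.

Move a small multiple of $\beta$ from $dd^cu$ to $\chi$, and add a constant to $u$. We may then assume that, for some $a\in(0,1)$,
\begin{equation}\label{norm}
a\omega_0\le\chi\le a^{-1}\omega_0,\qquad u\ge a(1+|z|^2).
\end{equation}
In particular
\begin{equation}\label{Lu}
\Delta u\le N-a\tr_\omega\omega_0 .
\end{equation}
Put $M(z)=\max_Yu(z,\cdot)$. Since $dd^c_Yu\ge-a^{-1}\omega_Y$, Green's formula on $Y$ gives
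\begin{equation}\label{green}
\int_Y\big(M(z)-u(z,\cdot)\big)\,d\mu\le C\qquad\text{for all }z.
\end{equation}

We shall use the comparison principle in the following form. Let $\gamma_0$ and $\gamma_1=\gamma_0+dd^cf$ be smooth closed semipositive $(1,1)$-forms on a complex manifold of dimension $d$, and let $\{f<0\}$ be relatively compact. Then
\begin{equation}\label{comp}
\int_{\{f<0\}}\gamma_1^k\wedge\gamma_0^{d-k}\le\int_{\{f<0\}}\gamma_1^d,\qquad 0\le k\le d .
\end{equation}
Indeed, Stokes' theorem gives $\int_{\{f<s\}}dd^cf\wedge\gamma_1^j\wedge\gamma_0^{d-1-j}\ge0$ for regular values $s<0$, and we let $s\uparrow0$. Applying this to $\chi$, $\omega$ and $f=u-t$, and using \eqref{MA} and \eqref{norm}, we get
\begin{equation}\label{mass}
\int_{\{u<t\}}\omega^k\wedge\omega_0^{N-k}\le Ct^m,\qquad 0\le k\le N,\ t>0 .
\end{equation}

We also need a uniform estimate on $T\times Y$, where $T=\C^m/4(\mathbb Z+\ii\,\mathbb Z)^m$. Let $0<t\le1/4$, and let $F>0$ be smooth on $T\times Y$ with $\fint F=1$ and $\fint F^2\le2$. Yau's theorem \cite{Y} gives a smooth $\phi$ with $\max\phi=0$ such that $\beta+t\omega_Y+dd^c\phi$ is a K\"ahler form and
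\begin{equation}\label{aux}
(\beta+t\omega_Y+dd^c\phi)^N=F\,(\beta+t\omega_Y)^N .
\end{equation}
Then $\phi\ge-C_0$, where $C_0\ge1$ is \emph{independent of $F$ and $t$}. This is the main theorem of Eyssidieux, Guedj and Zeriahi \cite{EGZ} for the projection $T\times Y\to T$, since $\beta+t\omega_Y=(1-t)(\beta+\frac t{1-t}\omega_0)$; see also \cite{DP}. For $n=0$ it is Ko\l odziej's estimate \cite{Ko}.

\begin{lemma}\label{barrier}
For each $\delta>0$ there is $\varepsilon\in(0,1)$ with the following property. If $r\ge2$ and $E\subset\overline{D_r}$ is compact with $|E|\le\varepsilon|D_r|$, then there is a smooth function $\Psi$ on $X$ such that
\[
0\le\Psi\le\delta r^2,\qquad \Delta\Psi\le\delta\tr_\omega\omega_0-N\quad\text{on }E .
\]
\end{lemma}

\begin{proof}
Let $p_r:X\to T\times Y$ be induced by $(z,y)\mapsto(z/r,y)$. The set $p_r(E)$ occupies a fraction less than $\varepsilon$ of the volume of $T\times Y$. Choose a smooth function $1\le F_0\le\varepsilon^{-1/2}$ that equals $\varepsilon^{-1/2}$ on $p_r(E)$ and equals $1$ outside a set of volume fraction at most $\varepsilon$. Then $F=F_0/\fint F_0$ satisfies $\fint F^2\le2$, and $F\ge\frac12\varepsilon^{-1/2}$ on $p_r(E)$.

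Solve \eqref{aux} with $t=r^{-2}$ and put $\psi=r^2\phi\circ p_r$. Then $-C_0r^2\le\psi\le0$, and $\omega_0+dd^c\psi$ is a K\"ahler form with top power $(F\circ p_r)\,\omega^N$. Set $\delta'=(2\varepsilon^{1/2})^{1/N}$. The arithmetic-geometric mean inequality gives $\tr_\omega(\omega_0+dd^c\psi)\ge N/\delta'$ on $E$. So $\Psi=-\delta'\psi$ works, once $\varepsilon$ is so small that $C_0\delta'\le\delta$.
\end{proof}

\begin{lemma}\label{volume}
There is $t_0>0$ such that $\vol\{M\le t\}\ge ct^m$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $t\ge\max\{4,2\min u\}$ and $r^2=t/a$. Then $E=\{u\le t\}$ is contained in $D_r$. Take $\varepsilon$ from Lemma \ref{barrier} with $\delta=a/2$, and suppose that $|E|\le\varepsilon|D_r|$. The proper function $u+\Psi$ attains its minimum on $X$. At a minimum point $u\le\min u+t/2\le t$, so this point lies in $E$. But $\Delta(u+\Psi)<0$ on $E$ by \eqref{Lu}, a contradiction. Hence $|E|\ge ct^m$.

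If $M(z)>2t$, then $\mu\{u(z,\cdot)\le t\}\le C/t$ by \eqref{green}. Therefore
\[
ct^m\le|E|\le C\vol\{M\le2t\}+Ct^{m-1},
\]
and the lemma follows for large $t$.
\end{proof}

The next lemma will be applied on the slices $\C^m\times\{y\}$. There the potential satisfies no equation, so only integral hypotheses are available. The comparison with a concave function of $v$ is suggested by the envelope method of Guedj and Lu \cite{GL}.

\begin{lemma}\label{slice}
Let $K,B>1$, and let $v\ge2+|z|^2$ be a smooth strictly plurisubharmonic function on $\C^m$ such that
\begin{equation}\label{two}
\int_{\{v<2K\}}\frac{(dd^cv)^m}{v^m}\le B\log K,\qquad
\int_{\{v\le\sqrt K\}}\frac{\beta^m}{(1+|z|^2)^m}\ge\frac{\log K}{B}.
\end{equation}
If $\log K>4^{m+2}\pi^2mB^2$, then $v(0)<2K$.
\end{lemma}

\begin{proof}
Suppose that $v(0)\ge2K$. Choose a regular value $e^\Lambda\in(K,2K)$ of $v$, and let $\Omega=\{v<e^\Lambda\}$. This is a finite union of smooth bounded strictly pseudoconvex domains. By \cite{CKNS} there is a strictly plurisubharmonic $\phi\in C^\infty(\overline\Omega)$ with
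\[
(dd^c\phi)^m=v^{-m}(dd^cv)^m\ \text{ in }\Omega,\qquad\phi=0\ \text{ on }\partial\Omega .
\]
For $s>1$, the function $s\phi-\log v$ has no interior maximum. At such a point we would have $0<s\,dd^c\phi\le dd^c\log v\le v^{-1}dd^cv$, contrary to the equation. Letting $s\downarrow1$ gives
\begin{equation}\label{philog}
\phi\le\log v-\Lambda .
\end{equation}

Let $\ell=\log(1+|z|^2)-\Lambda$ and $\omega_{FS}=dd^c\ell$. On $\overline\Omega$ we have $-\Lambda\le\ell<0$. Thus $W=\{4\phi<\ell\}$ is relatively compact in $\Omega$ and contains $\{4\phi<-\Lambda\}$. By \eqref{comp} and \eqref{two},
\[
\int_W4\,dd^c\phi\wedge\omega_{FS}^{m-1}\le4^m\int_W(dd^c\phi)^m\le4^mB\Lambda .
\]
Put $f=\min\{(-4\phi/\Lambda-1)_+,1\}$ on $\Omega$ and $f=0$ elsewhere. This Lipschitz function vanishes outside $W$, and it equals $1$ on $\{v\le\sqrt K\}$ by \eqref{philog}. Integration by parts gives
\begin{equation}\label{energy}
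\int\ii\partial f\wedge\bar\partial f\wedge\omega_{FS}^{m-1}
=\frac4\Lambda\int f\,dd^c\phi\wedge\omega_{FS}^{m-1}\le4^mB .
\end{equation}

We now bound the left side from below. Let $Z=\sum z^j\partial/\partial z^j$, and let $\dot f=-2\operatorname{Im}(Zf)$ be the derivative of $f$ along the circles $\tau\mapsto e^{\ii\tau}z$. We have $|Z|^2_{\omega_{FS}}\le(1+|z|^2)^{-1}$ and $\omega_{FS}^m=(1+|z|^2)^{-m-1}\beta^m$. Hence
\[
\ii\partial f\wedge\bar\partial f\wedge\omega_{FS}^{m-1}
=\frac1m|\partial f|^2_{\omega_{FS}}\,\omega_{FS}^m\ge\frac{\dot f^2}{4m}\,\frac{\beta^m}{(1+|z|^2)^m}.
\]
By the maximum principle on discs centred at $0$, each of these circles contains a point where $v\ge2K$, and $f=0$ at that point. So $\int_0^{2\pi}f^2d\tau\le4\pi^2\int_0^{2\pi}\dot f^2d\tau$ on every circle. The measure $(1+|z|^2)^{-m}\beta^m$ is rotation invariant, so \eqref{two} and \eqref{energy} yield
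\[
\frac{\log K}B\le\int\frac{f^2\beta^m}{(1+|z|^2)^m}\le16\pi^2m\cdot4^mB .
\]
This contradicts the assumption on $K$.
\end{proof}

\begin{proposition}\label{upper}
There is $b\ge1$ such that $u\le b(1+|z|^2)$ on $X$. Moreover
\begin{equation}\label{traces}
\fint_{D_r}(\tr_{\omega_0}\omega+\tr_\omega\omega_0)\le C\qquad\text{for all }r\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $V=u+a^{-1}|z|^2$. By \eqref{norm}, $\max\{u,|z|^2\}\le V\le2a^{-2}M$. On each slice $\C^m\times\{y\}$ we have $0<dd^cV\le\omega+a^{-1}\beta$. Let $p\in\C^m$ be a point with $r=|p|\ge\sqrt{t_0}/a$, and define
\[
v_y(z)=4+2r^{-2}V(p+rz,y),\qquad y\in Y .
\]
Then $v_y$ is strictly plurisubharmonic and $v_y\ge2+|z|^2$. Let $K\ge8^4$. The constants below do not depend on $p$, $y$ or $K$.

If $v_y(z)<s$, then $u(p+rz,y)<r^2s$. By Fubini's theorem and \eqref{mass},
\[
\int_Y\int_{\{v_y<s\}}(dd^cv_y)^m\,d\mu(y)
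\le Cr^{-2m}\int_{\{u<r^2s\}}(\omega+a^{-1}\beta)^m\wedge\omega_Y^n\le Cs^m .
\]
Now split $\{v_y<2K\}$ into the sets where $2^j\le v_y<2^{j+1}$. It follows that the first integral in \eqref{two}, for $v=v_y$, has $\mu$-average at most $C\log K$.

For $s\ge8$, the set $\{v_y\le s\}$ contains $\{z:M(p+rz)\le a^2r^2s/8\}$. Its volume is therefore at least $cs^m$ by Lemma \ref{volume}. So for every $y$ the second integral in \eqref{two} is at least
\[
\int_{\{v_y\le\sqrt K\}}v_y^{-m}\beta^m\ge m\int_8^{\sqrt K}s^{-m-1}\vol\{v_y\le s\}\,ds\ge c\log K .
\]

By Chebyshev's inequality there is $B>1$, independent of $p$ and $K$, such that \eqref{two} holds for all $y$ in a set of $\mu$-measure at least $1/2$. Fix $K$ as large as Lemma \ref{slice} requires. For these $y$ we get $u(p,y)\le Kr^2$. Then \eqref{green} gives $M(p)\le K|p|^2+C$, which proves the upper bound.

Finally, $D_r\subset\{u<2br^2\}$ for $r\ge1$. So \eqref{traces} follows from \eqref{MA} and from \eqref{mass} with $k=1$ and $k=N-1$.
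\end{proof}

\section{A mean value formula for subharmonic Hermitian matrix valued functions}

In this section we prove Theorem \ref{mv}. We begin with a lemma on subharmonic functions that are negative on most of $D_r$.

\begin{lemma}\label{growth}
There are $\varepsilon,\gamma\in(0,1)$ with the following property. Let $r\ge2$ and $\kappa>0$, and let $f\in C^2(\overline{D_r})$ satisfy
\[
\Delta f\ge0,\qquad f\le\kappa u\ \text{ on }\partial D_r,\qquad|\{f\ge0\}\cap\overline{D_r}|\le\varepsilon|D_r| .
\]
Then
\begin{itemize}
\item[1)] $f\le\kappa(u+ar^2/2)$ on $D_r$;
\item[2)] $f\le\gamma\kappa u$ on $\partial D_{r/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\kappa=1$. Take $\varepsilon$ and $\Psi$ from Lemma \ref{barrier}, with $\delta=a/128$ and $E=\{f\ge0\}\cap\overline{D_r}$. Let
\[
q=\frac a8|z|^2\Big(1-\frac{|z|^2}{r^2}\Big).
\]
On $\overline{D_r}$ we have $0\le q<u$ and $dd^cq\ge-\frac a2\beta$. The function $U=u-q+\Psi$ is therefore positive on $\overline{D_r}$, and $U\ge u\ge f$ on $\partial D_r$. By \eqref{Lu},
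\[
\Delta U\le\Big(-a+\frac a2+\frac a{128}\Big)\tr_\omega\omega_0<0\quad\text{on }E .
\]
A positive maximum of $f-U$ would be attained in $E\cap D_r$, where $\Delta(f-U)>0$. Hence $f\le U$, which gives 1).

On $\partial D_{r/2}$ we have $q=3ar^2/128$, and $u\le br^2$ by Proposition \ref{upper}. Thus $f\le u-ar^2/64\le\gamma u$ there, with $\gamma=1-a/(64b)$.
\end{proof}

\begin{proof}[\bf A proof of Theorem \ref{mv}]
We first treat a scalar function $f=H$. We claim that
\begin{equation}\label{supmean}
\sup_Xf\le\varepsilon^{-1}\sup_{r\ge2}\fint_{D_r}f ,
\end{equation}
where $\varepsilon$ is the constant of Lemma \ref{growth}. Let $s$ be larger than the right side. Then $|\{f\ge s\}\cap\overline{D_r}|\le\varepsilon|D_r|$ for all $r\ge2$. The growth assumption gives $f-s\le\kappa u$ on $X$ for some $\kappa>0$. Fix $r\ge1$ and apply part 2) of Lemma \ref{growth} at the radii $2^kr,2^{k-1}r,\dots,2r$. We obtain $f-s\le\gamma^k\kappa u$ on $\partial D_r$. Letting $k\to\infty$ and using the maximum principle, we get $f\le s$ on $D_r$. This proves \eqref{supmean}.

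Now put $g=\sup_Xf-f$. This is a bounded superharmonic function with $\inf g=0$, and we must show that $\fint_{D_r}g\to0$. By the strong maximum principle we may assume that $g>0$. We use Moser's logarithmic estimate. Let $\zeta(z)$ be a cutoff function that equals $1$ on $D_r$, is supported in $D_{2r}$, and has $|d\zeta|_{\omega_0}\le C/r$. Multiply $\Delta\log g\le-|\partial\log g|_\omega^2$ by $\zeta^2$ and integrate by parts. With \eqref{traces} this gives
\[
\int_{D_r}|\partial\log g|^2_\omega\le4\int_X|\partial\zeta|_\omega^2\le\frac C{r^2}\int_{D_{2r}}\tr_\omega\omega_0\le\frac C{r^2}|D_r| .
\]
Since $|\partial\log g|_{\omega_0}\le(\tr_{\omega_0}\omega)^{1/2}|\partial\log g|_\omega$, the Cauchy-Schwarz inequality and \eqref{traces} give $\fint_{D_r}|d\log g|_{\omega_0}\le C/r$. For $r\ge1$, the product $(D_r,\omega_0)$ satisfies the $L^1$ Poincar\'e inequality with constant $Cr$, because both factors do. Hence
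\begin{equation}\label{bmo}
\fint_{D_r}|\log g-c_r|\le C_1,\qquad\text{where }c_r=\fint_{D_r}\log g .
\end{equation}

Suppose that $c_{r_j}\ge-C_2$ along a sequence $r_j\to\infty$, and put $s=\exp(-C_2-C_1/\varepsilon)$. By \eqref{bmo}, $|\{g\le s\}\cap\overline{D_{r_j}}|\le\varepsilon|D_{r_j}|$. Apply part 1) of Lemma \ref{growth} to $s-g$, with $\kappa=s/(ar_j^2)$. It gives
\[
s-g\le\frac{su}{ar_j^2}+\frac s2\quad\text{on }D_{r_j}.
\]
Letting $j\to\infty$, we find $g\ge s/2$ on $X$, which contradicts $\inf g=0$. So $c_r\to-\infty$. By \eqref{bmo}, for each $s>0$ the fraction of $D_r$ on which $g\ge s$ tends to zero. As $g$ is bounded, $\fint_{D_r}g\to0$.

We pass to matrices as in \cite{LLZ}. For each $\xi$ we have shown that $\fint_{D_r}\xi H\xi^*\to\sup_X\xi H\xi^*<\infty$. By polarization, $\fint_{D_r}H$ converges to a Hermitian matrix $H_0$ with $\xi H_0\xi^*=\sup_X\xi H\xi^*$. Thus $H\le H_0$. Finally $|H-H_0|\le\tr(H_0-H)$, and the averages of the right side tend to zero.
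\end{proof}

\section{A Liouville theorem with an arbitrary compact factor}

In this section we deduce Theorem \ref{main} from the mean value formula. We need one more lemma, whose proof follows Proposition 3.2 of \cite{He}. Here $B_R=\{|z|<R\}\subset\C^m$.

\begin{lemma}\label{ph}
Let $g$ be a smooth real function on $\C^m$ such that $dd^cg$ is bounded and $\fint_{B_R}|dd^cg|\to0$ as $R\to\infty$. Then there are pluriharmonic functions $h_R$ on $B_{2R}$ with $\sup_{B_R}|g-h_R|=o(R^2)$.
\end{lemma}

\begin{proof}
Let $g_R(z)=R^{-2}g(Rz)$ and $S=dd^cg_R$. Then $\|S\|_{L^{2m}(B_2)}\to0$. The real $1$-form $\zeta(x)=\int_0^1t\,\iota_xS(tx)\,dt$ satisfies $d\zeta=S$. By Minkowski's inequality, $\|\zeta\|_{L^{2m}(B_2)}\le C\|S\|_{L^{2m}(B_2)}$. Since $\bar\partial\zeta^{0,1}=0$, H\"ormander's $L^2$ estimate gives a function $k$ on $B_2$ with $\bar\partial k=\zeta^{0,1}$ and $\|k\|_{L^2}\le C\|\zeta\|_{L^2}$. Then $dd^c(2\operatorname{Im}k)=S$, and the interior estimate for the Euclidean Laplacian gives
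\[
\sup_{B_1}|\operatorname{Im}k|\le C\big(\|k\|_{L^2(B_2)}+\|S\|_{L^{2m}(B_2)}\big)\to0 .
\]
Take $h_R(z)=R^2(g_R-2\operatorname{Im}k)(z/R)$.
\end{proof}

For a function $f$ on $X$ we write $\ul f(z)=\int_Yf(z,\cdot)\,d\mu$ and $f'=f-\ul f$. We write $f_j$ and $f_{j\bar k}$ for its derivatives in $z^1,\dots,z^m$. For a real $(1,1)$-form $\tau$ and a $(1,0)$-vector $e$, we put $\tau[e]=-\ii\,\tau(e,\bar e)$.

\begin{proof}[\bf A proof of Theorem \ref{main}]
Denote the first term on the right of \eqref{model} by $\alpha$. For any $A>0$, holomorphic $\theta^j$ and K\"ahler $\sigma$, the form $\alpha+\sigma$ is K\"ahler, since holomorphic forms on $Y$ are closed. It is translation invariant, hence comparable with $\omega_0$. From $\alpha^{m+1}=0$, $\sigma^{n+1}=0$ and $\theta^j\wedge\sigma^n=0$ we get
\begin{equation}\label{det}
(\alpha+\sigma)^N=\binom Nm(\det A)\,\beta^m\wedge\sigma^n .
\end{equation}
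This proves the converse statement. We prove the direct statement in five steps.

\medskip
\emph{Step 1. The $\C^m$-block of the metric.}
Let $G=(G_{j\bar k})$ be the matrix of coefficients of $\ii\,dz^j\wedge d\bar z^k$ in $\omega$. For a unit vector $\xi\in\C^m$ put $\partial_\xi=\sum\xi^j\partial/\partial z^j$ and $G_\xi=\omega[\partial_\xi]$. Using local potentials of $\omega$, we see that $dd^cG_\xi=\partial_\xi\partial_{\bar\xi}\,\omega$, where the derivatives act on coefficients in product coordinates. For $0<s\le1$ define
\begin{align*}
S_sf(z,y)&=\frac1{2\pi}\int_0^{2\pi}f(z+se^{\ii t}\xi,y)\,dt,\\
P_sf(z,y)&=\frac2\pi\int_{|\zeta|<s}\log\frac s{|\zeta|}\;f(z+\zeta\xi,y)\,d^2\zeta ,
\end{align*}
where $d^2\zeta$ is Lebesgue measure on $\C$. These operators also act on forms, and they commute with $dd^c$. We have $P_s1=s^2$, and Jensen's formula reads $P_s\partial_\xi\partial_{\bar\xi}f=S_sf-f$.

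The function $f_s=P_sG_\xi\ge0$ thus satisfies $dd^cf_s=S_s\omega-\omega$. By \eqref{MA}, every translate of $\omega$ has the same volume form as $\omega$, so its trace with respect to $\omega$ is at least $N$. Hence $\Delta f_s\ge0$. By Proposition \ref{upper},
\[
f_s=P_s(\chi[\partial_\xi])+S_su-u\le C(1+|z|^2),
\]
and for $r\ge1$
\[
\fint_{D_r}f_s\le\frac{s^2}{|D_r|}\int_{D_{r+1}}\tr_{\omega_0}\omega\le Cs^2 .
\]
So \eqref{supmean} gives $f_s\le Cs^2$ on $X$, with $C$ independent of $s$ and $\xi$. As $s\to0$, the functions $s^{-2}f_s$ converge to $G_\xi$ in $C^2_{\rm loc}$. Therefore $G$ is bounded and subharmonic. Theorem \ref{mv} provides a constant matrix $A$ with
\begin{equation}\label{GA}
0<G\le A,\qquad\lim_{r\to\infty}\fint_{D_r}|A-G|=0 .
\end{equation}

\medskip
\emph{Step 2. The forms $\theta^j$.}
The restrictions of $\omega$ to the fibres are all cohomologous to $\sigma_0=\omega|_{\{0\}\times Y}$. By the $\partial\bar\partial$-lemma and the Green operator of $Y$, there is a smooth function $\varphi$ on $X$ such that $\tau=\omega-\sigma_0-dd^c\varphi$ restricts to zero on each fibre. Write
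\[
\tau=\ii\sum\tau_{j\bar k}\,dz^j\wedge d\bar z^k+\ii\sum\big(dz^j\wedge\eta_j+\overline{\eta_j}\wedge d\bar z^j\big),
\]
where the $\eta_j(z)$ are $(0,1)$-forms on $Y$. Two of the components of $d\tau=0$ are
\[
d_Y\eta_j=0,\qquad d_Y\tau_{j\bar k}=\frac{\partial\eta_j}{\partial\bar z^k}+\frac{\partial\overline{\eta_k}}{\partial z^j}.
\]
By the first equation, $\eta_j(z)$ is the conjugate of a holomorphic $1$-form, so it is harmonic. In the second equation the left side is exact and the right side is harmonic, so both vanish. Separating types, we find that $\tau_{j\bar k}$ depends only on $z$, and that $\eta_j$ is a holomorphic map from $\C^m$ to the space of harmonic $(0,1)$-forms.

The form $\eta_j(z)$ differs from the corresponding component $\chi_j(z)$ of $\chi$ by a $\bar\partial_Y$-exact form. Hence
\begin{equation}\label{eta}
\|\eta_j(z)\|_{L^2(Y)}\le\|\chi_j(z)\|_{L^2(Y)}\le C ,
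\end{equation}
and $\eta_j$ is independent of $z$. The first sum in $\tau$ is then a closed form on $\C^m$, so it is $dd^c$-exact.

Define holomorphic $1$-forms $\theta^k$ by $\eta_j=\sum_kA_{j\bar k}\overline{\theta^k}$, and form $\alpha$ from $A$ and the $\theta^k$. Put $\sigma=\sigma_0-\ii\sum A_{j\bar k}\theta^j\wedge\overline{\theta^k}$. We have shown that
\begin{equation}\label{v}
\alpha+\sigma=\omega+dd^cv
\end{equation}
for some smooth real function $v$ on $X$. Comparing $\C^m$-blocks gives
\begin{equation}\label{vpsh}
(v_{j\bar k})=A-G\ge0 .
\end{equation}
We may replace $\sigma$ by any cohomologous real $(1,1)$-form on $Y$. This changes $v$ only by a function of $y$.

Put $w=u+v$, so that $\chi=\alpha+\sigma-dd^cw$. Then $dd^c_Yw$ is bounded on $X$, and elliptic estimates on $Y$ give
\begin{equation}\label{w}
|w'|+|d_Yw'|\le C\quad\text{on }X .
\end{equation}

\medskip
\emph{Step 3. The class of $\sigma$ is K\"ahler.}
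For $e\in T^{1,0}Y$ let $\tilde e=e-\sum\theta^j(e)\,\partial/\partial z^j$. These vectors form the kernel of $\alpha$. For any real function $f$ on $X$,
\begin{equation}\label{lift}
dd^cf[\tilde e]=dd^c_Yf[e]-2\operatorname{Re}\sum_j\theta^j(e)\,\bar e(f_j)+\sum_{j,k}f_{j\bar k}\,\theta^j(e)\overline{\theta^k(e)} .
\end{equation}
Let a superscript $r$ denote convolution in $z$ with a standard radial mollifier of radius $r\ge1$. Then $\alpha+\sigma-dd^cw^r=\chi^r\ge a\omega_0$. Putting the $z$-derivatives on the mollifier and using \eqref{w}, we get
\[
|d_Yw^r_j|\le Cr^{-1},\qquad|w^r_{j\bar k}-\ul w^r_{j\bar k}|\le Cr^{-2}.
\]
By \eqref{norm}, the function $\ul u^r$ attains its minimum at some $z_r\in\C^m$. There $(\ul u^r_{j\bar k})\ge0$, and hence $(\ul w^r_{j\bar k})\ge0$ by \eqref{vpsh}. On the fibre over $z_r$, formula \eqref{lift} now gives
\[
a\,\omega_Y[e]\le\chi^r[\tilde e]=\sigma[e]-dd^cw^r[\tilde e]\le(\sigma-dd_Y^cw^r)[e]+Cr^{-1}\omega_Y[e].
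\]
So $\sigma-dd^c_Yw^r(z_r,\cdot)$ is a K\"ahler form when $r$ is large.

By Yau's theorem \cite{Y}, we may therefore assume that $\sigma$ is K\"ahler and that $\sigma^n$ is a constant multiple of $\omega_Y^n$. By \eqref{det}, the K\"ahler form $\hat\omega=\alpha+\sigma$ satisfies
\begin{equation}\label{lambda}
\hat\omega^N=\lambda\,\omega^N\qquad\text{for a constant }\lambda>0 .
\end{equation}
(If $n=0$, then simply $\hat\omega=\alpha$ and $\lambda=\det A$.)

\medskip
\emph{Step 4. We have $\lambda\le1$.}
Suppose instead that $\kappa=\lambda^{1/N}-1>0$. By \eqref{v}, \eqref{lambda} and the arithmetic-geometric mean inequality,
\begin{equation}\label{Lv}
\Delta v=\tr_\omega\hat\omega-N\ge N\kappa .
\end{equation}
We have $v'=w'+\ul u-u$. So \eqref{w}, \eqref{norm}, \eqref{green} and Proposition \ref{upper} give a constant $C_3$ with
\begin{equation}\label{vprime}
v'\le C_3u\ \text{ on }X,\qquad\int_Y|v'(z,\cdot)|\,d\mu\le C_3\ \text{ for all }z .
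\end{equation}
By \eqref{GA} and \eqref{vpsh}, Lemma \ref{ph} applies to $\ul v$. Let $h_R$ be the pluriharmonic functions it provides.

Let $\varepsilon,\gamma$ be as in Lemma \ref{growth}. Fix first an integer $k\ge1$ and then $\delta>0$ such that
\[
\gamma^kC_3+4^k\delta/a\le\kappa/2 .
\]
For large $R$, the subharmonic function $f=v-h_R-\delta R^2$ satisfies $f\le v'-\delta R^2/2$ on $\overline{D_R}$. By \eqref{vprime}, $f\le C_3u$ there, and $\{f\ge0\}$ meets each fibre of $\overline{D_R}$ in a set of $\mu$-measure at most $2C_3/(\delta R^2)\le\varepsilon$. We can thus apply part 2) of Lemma \ref{growth} at the radii $R,R/2,\dots,2^{1-k}R$. With $r=2^{-k}R$, this gives
\[
v-h_R\le\gamma^kC_3u+4^k\delta r^2\le\frac\kappa2u\quad\text{on }\partial D_r .
\]
The function $v-h_R-\kappa u$ is subharmonic by \eqref{Lu} and \eqref{Lv}. It is at most $-\kappa ar^2/2$ on $\partial D_r$, hence on $D_r$. Averaging over the fibre $z=0$ yields
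\[
\ul v(0)-h_R(0)-\kappa\,\ul u(0)\le-\frac{\kappa a}2\,4^{-k}R^2 .
\]
The left side is $o(R^2)$, so this is impossible for large $R$.

\medskip
\emph{Step 5. We have $\omega=\hat\omega$.}
By Step 4 and the arithmetic-geometric mean inequality,
\begin{equation}\label{amgm}
N-\tr_{\hat\omega}dd^cv=\tr_{\hat\omega}\omega\ge N\lambda^{-1/N}\ge N .
\end{equation}
Let $e_1,\dots,e_n$ be a $\sigma$-unitary frame. The vectors $\tilde e_1,\dots,\tilde e_n$, together with an $A$-unitary basis of $\C^m$, form an $\hat\omega$-unitary frame. So \eqref{lift} and \eqref{vpsh} give, on each fibre,
\[
(\tr_{\hat\omega}dd^cv)\,\sigma^n\ge n\Big(dd^c_Yv-2\operatorname{Re}\sum_j\ii\,\theta^j\wedge\bar\partial_Yv_j\Big)\wedge\sigma^{n-1},
\]
where the right side is zero if $n=0$. Since $\sigma$ and the $\theta^j$ are closed, the right side has integral zero over $Y$. But $\tr_{\hat\omega}dd^cv\le0$ by \eqref{amgm}. Hence $\tr_{\hat\omega}dd^cv$ vanishes identically, and equality holds throughout \eqref{amgm}. Thus $\lambda=1$, and all eigenvalues of $\omega$ with respect to $\hat\omega$ equal $1$. This proves \eqref{model}, and \eqref{det} gives $(\det A)\,\sigma^n=\omega_Y^n$.
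\end{proof}

\begin{proof}[\bf A proof of Corollary \ref{cor}]
Here $\chi$ has no mixed components, so all $\theta^j$ vanish by \eqref{eta}. Then $\sigma$ is the restriction of $\omega$ to a fibre, so it is cohomologous to $\omega_Y$. Hence $\det A=1$, and $\sigma=\omega_Y$ by Calabi's uniqueness theorem. It follows that $u-\sum A_{j\bar k}z^j\bar z^k$ is pluriharmonic, and therefore constant on the fibres. By \eqref{norm} and Proposition \ref{upper} it grows at most quadratically, so it is a polynomial of degree at most two.
\end{proof}

\noindent{\bf Remarks.}
1) For general $Y$, the conclusion of Theorem \ref{oldprod} is false and has to be replaced by \eqref{model}. Let $m=1$, let $Y$ be a curve of genus at least two, and take $\theta^1\ne0$. If \eqref{model} were parallel for a product metric $\beta+\omega_Y'$, then $\theta^1$ would be parallel for $\omega_Y'$. This is impossible because $\theta^1$ has zeros.

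2) For $m\ge2$, the quadratic lower bound cannot be weakened to a linear one. The function
\[
u=|z^1|^2+|z^2+(z^1)^2|^2+\sum_{j\ge3}|z^j|^2
\]
satisfies $u\ge c|z|-C$, and $\omega_Y+dd^cu$ solves \eqref{MA} but is not translation invariant. We do not treat growth rates between linear and quadratic.

\begin{thebibliography}{99}

\bibitem{Be} A. O. Benabida, \emph{A Liouville theorem for some asymptotically conical Calabi-Yau manifolds}, arXiv:2606.04213.

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations. II}, Comm. Pure Appl. Math. 38 (1985), 209--252.

\bibitem{CC} X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I): A priori estimates}, J. Amer. Math. Soc. 34 (2021), 909--936.

\bibitem{CL} J. Chu and Y. Liu, \emph{Quadratic growth rigidity for the complex Monge-Amp\`ere equation}, arXiv:2610.26016.

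\bibitem{DP} J.-P. Demailly and N. Pali, \emph{Degenerate complex Monge-Amp\`ere equations over compact K\"ahler manifolds}, Internat. J. Math. 21 (2010), 357--405.

\bibitem{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{A priori $L^\infty$-estimates for degenerate complex Monge-Amp\`ere equations}, Int. Math. Res. Not. (2008); arXiv:0712.3743.

\bibitem{GL} V. Guedj and C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 1: Uniform estimates on K\"ahler manifolds}, arXiv:2106.04273.

\bibitem{GPT} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. 198 (2023), 393--418.

\bibitem{He} H.-J. Hein, \emph{A Liouville theorem for the complex Monge-Amp\`ere equation on product manifolds}, Comm. Pure Appl. Math. 72 (2019), 122--135; arXiv:1701.05147.

\bibitem{HeT} H.-J. Hein and V. Tosatti, \emph{Higher-order estimates for collapsing Calabi-Yau metrics}, Camb. J. Math. 8 (2020), 683--773.

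\bibitem{HS} J. Hu and L. Sheng, \emph{Interior $C^2$ estimates and a Liouville theorem for the complex Monge-Amp\`ere equation under a quadratic lower bound}, arXiv:2610.28375.

\bibitem{HuT} J. Hu and X. Tu, \emph{A Liouville theorem for plurisubharmonic functions with periodic complex Monge-Amp\`ere measure}, arXiv:2610.40004.

\bibitem{Kl} J. J. Klemmensen, \emph{A Liouville theorem and $C^\alpha$-estimate for Calabi-Yau cones}, arXiv:2502.02361.

\bibitem{Ko} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

\bibitem{LS} A.-M. Li and L. Sheng, \emph{A Liouville theorem on the PDE $\det(f_{i\bar j})=1$}, Math. Z. 297 (2021), 1623--1632.

\bibitem{LLZ} C. Li, J. Li and X. Zhang, \emph{A mean value formula and a Liouville theorem for the complex Monge-Amp\`ere equation}, Int. Math. Res. Not. (2020), 853--867.

\bibitem{Li} P. Li, \emph{Harmonic functions of linear growth on K\"ahler manifolds with nonnegative Ricci curvature}, Math. Res. Lett. 2 (1995), 79--94.

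\bibitem{RS} D. Riebesehl and F. Schulz, \emph{A priori estimates and a Liouville theorem for complex Monge-Amp\`ere equations}, Math. Z. 186 (1984), 57--66.

\bibitem{Wa} Y. Wang, \emph{A Liouville theorem for the complex Monge-Amp\`ere equation}, preprint, 2013.

\bibitem{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation. I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
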